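# Robust Shortest Path Planning Without Cycle Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract**

In this paper we study shortest path problems in which an opponent resolves the uncertainty at each transition, and a stationary policy must reach the destination whatever the opponent does. Bertsekas proved that Bellman's equation has a unique solution and yields an optimal policy when all cycles have positive length. We remove the condition on the cycles. We introduce a restricted Bellman equation whose solutions are, for arbitrary arc lengths, exactly the Pareto optimal cost functions. Its solution is unique if and only if an optimal policy exists. Value iteration then finds it from any starting point in $N$ iterations, where $N$ is the number of nodes. A policy iteration algorithm always finds a Pareto optimal policy in strongly polynomial time. Thus the problem can be solved in polynomial time whenever it has a solution, although deciding whether it has one is coNP-complete. We also determine exactly when the ordinary Bellman equation suffices, and we show that the polynomial bound does not extend to stochastic transitions unless P = NP.

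## 1. INTRODUCTION

In this paper we develop the dynamic programming (DP for short) theory of the robust shortest path problem (RSP for short) of Bertsekas [Ber16] for arbitrary arc lengths. The problem asks for a stationary policy that reaches a destination in spite of an opponent, and has minimal worst-case cost from all starting nodes at once. With negative cycles, Bellman's equation may have no real solution, or a solution that no such policy attains. Moreover, the optimal cost of even a single node is NP-hard to compute. We will see that the basic results of DP survive once the minimization in Bellman's equation is suitably restricted. We begin with the earlier work, and then state the problem and our results.

### *Relations with Earlier Work*

The main theorem of [Ber16], Prop. 4.3, assumes that every cycle a policy can produce has positive length. It shows that the optimal cost function is the only real solution of Bellman's equation, that this equation identifies the optimal policies, and that value iteration (VI for short) converges. Proposition 4.5 of that paper gives weaker conclusions when zero length cycles are allowed. Every simple cycle of possible transitions can be produced by some policy, so both results exclude negative cycles altogether. Proposition 4.4 admits some negative cycles, but the policy it provides need not reach the destination.

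For nonnegative lengths, Dijkstra-like methods are available in several settings [Knu77], [GLP93], [KBB08], [Ber16]. For negative lengths, the closest work concerns shortest path games in which the controller may use memory. Brihaye, Geeraerts, Haddad, and Monmege [BGH17] identify the value of such a game with the greatest solution of Bellman's equation, and show that memory may be needed to attain it. Monmege, Parreaux, and Reynier [MPR20] show that randomization achieves the same value. They also recognize in polynomial time the games whose value is attained without memory. These games are closely tied to mean-payoff games, for which OpenAI has recently announced a strongly polynomial algorithm; see [Com26] for an account and explicit bounds.

All of this work rests on the ordinary Bellman equation. It solves RSP only when the optimal cost function of RSP satisfies that equation, and our main results have no such limitation. They appear to be new even for deterministic problems, where polynomial algorithms for shortest simple paths are known under structural restrictions on the negative cycles (see, e.g., [Kir14]). For stochastic problems and games, sufficient conditions for the validity of Bellman's equation are given in [BeT91], [PaB99], [Yu14], [GuS17].

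We borrow two standard tools, both used in [Ber16]: a reachability algorithm, and the Bellman–Ford induction along an acyclic policy. The new element is the restriction introduced in Section 2.

### *Problem Formulation*

We are given a set $X$ of $N$ nodes and a destination $t\notin X$. Each $x\in X$ has a finite nonempty set of controls $U(x)$. When $u\in U(x)$ is applied, the opponent picks the next node $y$ from a nonempty set $Y(x,u)\subset X\cup\{t\}$, and the arc $(x,y)$ is traversed at a real cost $g(x,u,y)$, called its length. The size of the problem is
$$M=\sum_{x\in X}\sum_{u\in U(x)}|Y(x,u)|.$$
Running times count arithmetic operations, comparisons, and elementary data operations.

A policy $\mu$ selects a control $\mu(x)\in U(x)$ at each $x\in X$. Its graph $\mathcal A_\mu$ consists of the arcs $(x,y)$ with $y\in Y(x,\mu(x))$, and $\mu$ is *proper* if this graph is acyclic. For proper $\mu$, the cost $J_\mu(x)$ is the greatest length of a path from $x$ to $t$ in $\mathcal A_\mu$. The *depth* $d_\mu(x)\in\{1,\ldots,N\}$ is the greatest number of arcs on such a path. Our only standing assumption is feasibility: *there is at least one proper policy.* Let
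$$\hat J(x)=\min_{\mu:\ \text{proper}}J_\mu(x),\qquad x\in X.$$
A policy $\mu$ is *optimal* if it is proper and $J_\mu=\hat J$. RSP, as posed in [Ber16], is the problem of finding an optimal policy.

We call a proper $\mu$ *efficient* (Pareto optimal) if there is no proper $\nu$ with $J_\nu\le J_\mu$ and $J_\nu\ne J_\mu$. The number of policies is finite, so for every proper $\mu$ there is an efficient $\nu$ with $J_\nu\le J_\mu$. Hence an optimal policy exists if and only if all efficient policies have the same cost function, and in that case every efficient policy is optimal.

Let $E(X)$ and $R(X)$ be the sets of extended real-valued and real-valued functions on $X$. Every such function $J$ is extended by $J(t)=0$. We write
$$H(x,u,J)=\max_{y\in Y(x,u)}\big[g(x,u,y)+J(y)\big],$$
$$(T_\mu J)(x)=H\big(x,\mu(x),J\big),\qquad (TJ)(x)=\min_{u\in U(x)}H(x,u,J).$$
These mappings are monotone, and $J=TJ$ is the ordinary Bellman equation. For proper $\mu$ and $J\in E(X)$, induction on the depth gives
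$$T_\mu J_\mu=J_\mu,\qquad T_\mu^kJ=J_\mu\quad\text{for all }k\ge N. \tag{1.1}$$
By monotonicity it follows that
$$T_\mu J\le J\quad\Longrightarrow\quad J_\mu\le T_\mu J\le J. \tag{1.2}$$

We will use the following *reachability algorithm*. Given some of the controls, start with the set $\{t\}$. Repeatedly add a node $y$ at which one of the given controls $v$ has $Y(y,v)$ inside the current set, and call $v$ the *entry control* of $y$. The final set does not depend on the order of the additions, and it is found in $O(M)$ time with one counter per control [DoG84]. If it contains $X$, the entry controls form a proper policy.

In Section 2 we will define a mapping $F$, computable in $O(NM)$ time, that takes the place of $T$. Our main results, proved in Sections 3 and 5, are the following.

(a) The fixed points of $F$ are exactly the cost functions of the efficient policies.

(b) $F$ has a unique fixed point if and only if RSP has a solution. In that case $F^NJ=\hat J$ for every $J\in E(X)$.

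(c) A policy iteration (PI for short) algorithm finds an efficient policy in $O(N^2M)$ time. This policy is optimal whenever an optimal policy exists.

In Section 4 we will give a necessary and sufficient condition for the theorem of [Ber16] to hold with $T$ itself. Section 5 also contains complexity lower bounds, and Section 6 treats stochastic transitions.

## 2. A RESTRICTED BELLMAN EQUATION

The mapping $T$ lets a node $x$ choose successors that attain their values only by passing through $x$ again. We will exclude such choices, using the function $J$ itself to decide what the successors can attain.

**Definition 2.1:** Let $J\in E(X)$. A control $v\in U(y)$ is *$J$-admissible* if $H(y,v,J)\le J(y)$. For $x\in X$, let $S(x,J)$ be the set produced by the reachability algorithm from the $J$-admissible controls at the nodes other than $x$. Thus $t\in S(x,J)$ and $x\notin S(x,J)$. We define
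$$U_J(x)=\big\{u\in U(x)\mid Y(x,u)\subset S(x,J)\big\},$$
$$(FJ)(x)=\min_{u\in U_J(x)}H(x,u,J),$$
where the minimum over the empty set is $\infty$. The equation $J=FJ$ is the *restricted Bellman equation*.

Clearly $FJ\ge TJ$. Each value $(FJ)(x)$ is computed in $O(M)$ time.

**Example 2.1:** Let $X=\{1,2\}$. Node 1 may stop (move to $t$) at cost $0$, and node 2 may stop at cost $c$. Each node may instead move to the other at cost $-1$. Because of the negative cycle, $T$ has no real fixed point. The three proper policies have costs $(0,c)$, $(c-1,c)$, and $(0,-1)$, and
$$(FJ)(1)=\begin{cases}\min\{0,J(2)-1\}&\text{if }J(2)\ge c,\\ 0&\text{otherwise,}\end{cases}\qquad
(FJ)(2)=\begin{cases}\min\{c,J(1)-1\}&\text{if }J(1)\ge 0,\\ c&\text{otherwise.}\end{cases}$$
For $c\le-1$ the only fixed point is $(c-1,c)$, and for $c\ge1$ it is $(0,-1)$. In both cases it equals $\hat J$. For $-1<c<1$ both are fixed points, and there is no optimal policy.

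The case $c=-1$ shows why all admissible controls must be considered. The policy that moves from 2 to 1 has cost $(0,-1)$ and is not optimal. Yet no change at a single node gives a better proper policy. The mapping $F$ detects the improvement at node 1, because stopping at node 2 is admissible.

The mapping $F$ is not monotone, as the arguments $(0,-1)$ and $(0,0)$ show when $c=0$. The next two propositions take the place of monotonicity. The first says that every finite value of $F$ can be achieved by a proper policy.

**Proposition 2.1:** Let $J\in E(X)$, $x\in X$, $u\in U_J(x)$, and let $\mu$ be proper. In $O(M)$ time we can construct a proper policy $\nu$ such that:

(a) $J_\nu(x)\le H(x,u,J)$.

(b) If $T_\mu J\le J$ and $H(x,u,J)\le J(x)$, then $J_\nu\le J$.

In particular, $FJ\ge\hat J$ for all $J\in E(X)$.

**Proof:** Let $\nu$ use the entry controls on $S(x,J)\setminus\{t\}$, the control $u$ at $x$, and the controls of $\mu$ elsewhere. List the nodes of $S(x,J)$ in their order of entry, then $x$, and then the other nodes by increasing $d_\mu$. Every arc of $\mathcal A_\nu$ leads to an earlier node of this list, so $\nu$ is proper.

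The entry controls are $J$-admissible, so induction along the list gives
$$J_\nu(y)=H\big(y,\nu(y),J_\nu\big)\le H\big(y,\nu(y),J\big)\le J(y),\qquad y\in S(x,J)\setminus\{t\}.$$
Since $Y(x,u)\subset S(x,J)$, part (a) follows. Under the hypotheses of (b), all controls of $\nu$ are $J$-admissible, so Eq. (1.2) gives $J_\nu\le J$. **Q.E.D.**

The second proposition says that the restriction cannot exclude a control of a proper policy once the values further down that policy are correct.

**Proposition 2.2:** Let $\nu$ be proper, $x\in X$, and $J\in E(X)$. Suppose that $J(y)=J_\nu(y)$ for every $y\ne x$ that can be reached from $x$ in $\mathcal A_\nu$. Then $(FJ)(x)\le J_\nu(x)$.

**Proof:** Let $D$ be the set of these nodes $y$. As $\nu$ is proper, $D$ contains $Y(y,\nu(y))$ for every $y\in(D\cap X)\cup\{x\}$. For all such $y$ we therefore have
$$H\big(y,\nu(y),J\big)=J_\nu(y).$$
Thus $\nu(y)$ is $J$-admissible for $y\in D\cap X$, and induction on $d_\nu$ shows that $D\subset S(x,J)$. Hence $\nu(x)\in U_J(x)$, and $(FJ)(x)\le H(x,\nu(x),J)=J_\nu(x)$. **Q.E.D.**

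The hypothesis holds in particular if $J=J_\nu$ at all nodes of depth less than $d_\nu(x)$. Taking $J=J_\nu$, we obtain
$$TJ_\nu\le FJ_\nu\le J_\nu\qquad\text{for every proper }\nu. \tag{2.1}$$

## 3. EXISTENCE AND UNIQUENESS OF SOLUTIONS

We now prove our main analytical results. The first describes all solutions of the restricted equation.

**Proposition 3.1:** A function $J\in E(X)$ satisfies $J=FJ$ if and only if $J=J_\mu$ for some efficient policy $\mu$. In particular, $F$ has a fixed point, and $\hat J$ is the pointwise minimum of its fixed points.

**Proof:** Let $\mu$ be efficient and $J=J_\mu$. By Eq. (2.1), $FJ\le J$. Suppose that $(FJ)(x)<J(x)$ for some $x$. Applying Prop. 2.1 with a minimizing $u\in U_J(x)$, we obtain a proper $\nu$ with $J_\nu\le J$ and $J_\nu(x)<J(x)$. This contradicts efficiency, so $FJ=J$.

Conversely, let $J=FJ$. We first construct a proper $\mu$ with $J_\mu\le J$. Let $S$ be the set produced by the reachability algorithm from all the $J$-admissible controls. It contains every set $S(x,J)$. If $J(x)<\infty$, a control $u$ attaining $(FJ)(x)$ is $J$-admissible and has $Y(x,u)\subset S$, so $x\in S$.

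Suppose that some node lies outside $S$. Fix a proper $\bar\mu$, and take $x\notin S$ with $d_{\bar\mu}(x)$ minimal. Then $J(x)=\infty$, so $\bar\mu(x)$ is $J$-admissible. Also $Y(x,\bar\mu(x))\subset S$, which gives $x\in S$, a contradiction. Thus $S\supset X$. The entry controls form a proper $\mu$ with $T_\mu J\le J$, and $J_\mu\le J$ by Eq. (1.2).

Now let $\nu$ be any proper policy with $J_\nu\le J$. If $J_\nu\ne J$, take $x$ of minimal depth $d_\nu(x)$ with $J_\nu(x)<J(x)$. By Prop. 2.2,
$$J(x)=(FJ)(x)\le J_\nu(x),$$
a contradiction. So every proper $\nu$ with $J_\nu\le J$ has $J_\nu=J$. It follows that $J_\mu=J$ and that $\mu$ is efficient. **Q.E.D.**

The next proposition is the counterpart of the main theorem of [Ber16]. The condition on the cycles is replaced by the requirement that RSP have a solution, which is also necessary.

**Proposition 3.2:** The following are equivalent:

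(i) There exists an optimal policy.

(ii) $F$ has exactly one fixed point in $E(X)$.

(iii) $F\hat J=\hat J$.

(iv) $F^kJ=\hat J$ for all $J\in E(X)$ and all $k\ge N$.

When they hold, a proper $\mu$ is optimal if and only if $T_\mu\hat J=F\hat J$, and also if and only if $FJ_\mu=J_\mu$.

**Proof:** The equivalence of (i), (ii), and (iii) follows from Prop. 3.1 and the remarks after the definition of efficiency. Condition (iv) implies (ii), since a fixed point exists and every fixed point $J$ equals $F^NJ=\hat J$.

To show that (i) implies (iv), let $\mu^*$ be optimal. We claim that
$$(F^kJ)(x)=\hat J(x)\qquad\text{whenever }d_{\mu^*}(x)\le k. \tag{3.1}$$
This is vacuous for $k=0$. If it holds for $k$ and $d_{\mu^*}(x)\le k+1$, then Prop. 2.2 applied to $F^kJ$ gives
$$(F^{k+1}J)(x)\le J_{\mu^*}(x)=\hat J(x).$$
The reverse inequality holds by Prop. 2.1. This proves Eq. (3.1), and hence (iv). The two optimality conditions follow from Eq. (1.1) and from (ii) and (iii). **Q.E.D.**

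The same induction gives a local result that does not require (i). Suppose that some proper policy attains $\hat J$ at $x$ and at all nodes it can reach from $x$. Then *every* efficient policy attains $\hat J(x)$.

## 4. THE ORDINARY BELLMAN EQUATION

We next ask when the restriction is unnecessary. The conclusions of [Ber16], Prop. 4.3, are the following.

(P1) $\hat J$ is the only fixed point of $T$ in $R(X)$.

(P2) An optimal policy exists, and a policy $\mu$ is optimal if and only if $T_\mu\hat J=T\hat J$.

(P3) $T^kJ\to\hat J$ for all $J\in R(X)$.

(P4) For $J\in R(X)$, $J\le TJ$ implies $J\le\hat J$, and $J\ge TJ$ implies $J\ge\hat J$.

By monotonicity and continuity of $T$, property (P3) implies (P1) and (P4).

Let $V=T^NJ_\infty$, where $J_\infty\equiv\infty$ on $X$. By Eq. (1.1), $V\le T_\nu^NJ_\infty=J_\nu$ for every proper $\nu$. Thus $V\le\hat J$, and $V$ is real-valued. Call $u\in U(x)$ *minimizing* if $H(x,u,V)=(TV)(x)$. Let $\mathcal G$ be the graph of all arcs $(x,y)$ with $y\in Y(x,u)$ for some minimizing $u$.

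Part (a) below is a version of the criterion of [MPR20], included for comparison. Part (b) gives the exact range of the theorem of [Ber16]. Its proof examines $T$ near its fixed point, an approach to uniqueness developed in general form in [AGN16].

**Proposition 4.1:**

(a) An optimal policy exists and $T\hat J=\hat J$ if and only if $TV=V$ and some proper policy uses only minimizing controls. In that case $V=\hat J$.

(b) Properties (P1)–(P4) hold if and only if $TV=V$ and $\mathcal G$ is acyclic. In that case, for every $J\in R(X)$ we have $T^kJ=\hat J$ for all sufficiently large $k$.

Both conditions can be tested in $O(NM)$ time.

**Proof:** (a) If $T\hat J=\hat J$, then $\hat J=T^N\hat J\le V\le\hat J$. Hence $V=\hat J$, and an optimal policy uses only minimizing controls. Conversely, if $T_\mu V=TV=V$ for a proper $\mu$, then $J_\mu=V\le\hat J$. So $\mu$ is optimal and $V=\hat J$.

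(b) Assume (P1) and (P2). By (a), $TV=V=\hat J$. A simple cycle of $\mathcal G$ would lie in the graph of an improper policy that uses only minimizing controls. This contradicts (P2), so $\mathcal G$ is acyclic.

Conversely, let $TV=V$ and let $\mathcal G$ be acyclic. Every policy of minimizing controls is then proper, so the proof of (a) gives $V=\hat J$ and (P2). For an optimal $\mu$, all $J\in R(X)$, and $k\ge N$, we have $T^kJ\le T_\mu^kJ=V$. It remains to bound $T^kJ$ from below.

Let $h(x)\in\{1,\ldots,N\}$ be the greatest number of arcs on a path from $x$ to $t$ in $\mathcal G$, and let $h(t)=0$. Choose $\gamma>0$ such that $H(x,u,V)\ge V(x)+\gamma$ whenever $u$ is not minimizing. For integer $s$, put
$$h_s(y)=\max\{h(y)+s,\,0\},\quad y\in X\cup\{t\},\qquad\qquad W_s(x)=V(x)-\frac{\gamma}{N}\,h_s(x),\quad x\in X.$$
Since $h_s(t)\ge0$, we have
$$H(x,u,W_s)\ge H(x,u,V)-\frac{\gamma}{N}\max_{y\in Y(x,u)}h_s(y).$$
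If $u$ is minimizing, the last maximum is at most $h_{s-1}(x)$. For any other $u$ it is at most $h_{s-1}(x)+N$, and the gap $\gamma$ makes up the difference. Hence $TW_s\ge W_{s-1}$.

Given $J\in R(X)$, choose $s\ge0$ with $J\ge W_s$. Then $T^kJ\ge W_{s-k}=V$ for $k\ge s+N$. This proves finite termination, and with it (P3), (P1), and (P4).

Finally, $V$ and $TV$ are computed in $O(NM)$ time, and the two graph conditions are checked in $O(M)$ time. **Q.E.D.**

**Example 4.1:** Let $X=\{1\}$, with three controls. The first stops at cost $0$. The other two have successor set $\{1,t\}$, and their arcs to $t$ have length $1$. Their loops have lengths $0$ and $-1$, respectively. Then $TJ=0$ for all $J$, and (P1)–(P4) hold. The zero length loop violates Assumptions 2.1, 4.1, and 4.2 of [Ber16], and the negative loop violates its Assumption 4.3.

On the other hand, Example 2.1 with $|c|\ge1$ satisfies neither condition of Prop. 4.1, but is covered by Prop. 3.2.

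## 5. COMPUTATIONAL METHODS

In this section we turn the preceding analysis into algorithms, and then examine how far they can be improved.

### 5.1. Value Iteration

If an optimal policy exists, Prop. 3.2 gives $\hat J=F^NJ$ for any $J$, at a total cost of $O(N^2M)$. The reachability algorithm applied to the $\hat J$-admissible controls then yields an optimal policy, as in the proof of Prop. 3.1. The induction for Eq. (3.1) also covers updates of one node at a time, in any order. It suffices to make $N$ passes, each of which updates every node at least once.

Suppose that the problem is deterministic, so that each $Y(x,u)$ is a singleton. Then $y\in S(x,J)$ exactly when some path of admissible arcs from $y$ to $t$ avoids $x$. One dominator tree of the reversed admissible graph answers all these questions, and it can be found in $O(M\log N)$ time [LeT79]. Thus a tree of shortest simple paths, when one exists, is found in $O(NM\log N)$ time, even with negative cycles.

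When there is no optimal policy, VI may oscillate. In Example 2.1 with $c=0$, it alternates between $(0,0)$ and $(-1,-1)$. The next algorithm terminates on every problem.

### 5.2. Policy Iteration

We add a safeguard to the ordinary PI algorithm. We start with any proper $\mu_0$, for instance one given by the reachability algorithm.

**Typical Iteration of the Safeguarded PI Algorithm:** Let $\mu_k$ be the current policy.

(1) Choose $\bar\mu$ with $T_{\bar\mu}J_{\mu_k}=TJ_{\mu_k}$, keeping $\bar\mu(x)=\mu_k(x)$ wherever $(TJ_{\mu_k})(x)=J_{\mu_k}(x)$. If $\bar\mu$ is proper, set $\mu_{k+1}=\bar\mu$.

(2) Otherwise, set $\mu=\mu_k$ and visit each node once. When visiting $x$, compute $J=J_\mu$ and $(FJ)(x)$. If $(FJ)(x)<J(x)$, replace $\mu$ by the policy $\nu$ of Prop. 2.1, for a control $u\in U_J(x)$ attaining $(FJ)(x)$. After the last visit, set $\mu_{k+1}=\mu$.

The algorithm stops when $J_{\mu_{k+1}}=J_{\mu_k}$.

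**Proposition 5.1:**

(a) The algorithm stops after at most $N+1$ iterations and $O(N^2M)$ operations. Its final policy $\nu$ is efficient and satisfies $J_\nu\le J_{\mu_0}$. If an optimal policy exists, then $\nu$ is optimal.

(b) Suppose that the graph of every improper policy contains at least one cycle of nonnegative length. Then step (2) is never used, the running time is $O(NM)$, and $\nu$ is optimal.

**Proof:** (a) If step (1) is accepted, Eqs. (1.2) and (2.1) give
$$J_{\mu_{k+1}}\le TJ_{\mu_k}\le FJ_{\mu_k}\le J_{\mu_k}. \tag{5.1}$$
In step (2), Prop. 2.1 shows that the policy stays proper and that its cost function never increases. It also shows that after the visit to $x$, the cost at $x$ is at most the value $(FJ)(x)$ computed during that visit.

There are finitely many policies, so the algorithm stops, with some final policy $\nu$. The last iteration leaves the cost function unchanged. In either step this implies $FJ_\nu\ge J_\nu$. By Eq. (2.1) and Prop. 3.1, $\nu$ is efficient.

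To count the iterations, we use the depths of this final policy. Put $\mu_k=\nu$ after termination. We claim that
$$J_{\mu_k}(x)=J_\nu(x)\qquad\text{whenever }d_\nu(x)\le k.$$
This is vacuous for $k=0$. Assume it for $k$, and let $d_\nu(x)\le k+1$. The cost function $J$ of every proper policy held during iteration $k$ satisfies $J_\nu\le J\le J_{\mu_k}$. It therefore equals $J_\nu$ at all nodes of depth at most $k$, and Prop. 2.2 gives $(FJ)(x)\le J_\nu(x)$. By Eq. (5.1), or by the property of the visit to $x$, we obtain $J_{\mu_{k+1}}(x)\le J_\nu(x)$. The reverse inequality holds because the costs never increase. This proves the claim, so $J_{\mu_N}=J_\nu$.

A proper policy is evaluated in $O(M)$ time by topological ordering. Hence step (1) takes $O(M)$ time and step (2) takes $O(NM)$ time.

(b) Let $J=J_{\mu_k}$. Every arc $(x,y)$ of $\mathcal A_{\bar\mu}$ satisfies
$$g\big(x,\bar\mu(x),y\big)+J(y)\le(TJ)(x)\le J(x),$$
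and the second inequality is strict if $\bar\mu(x)\ne\mu_k(x)$. Since $\mu_k$ is proper, every cycle of $\mathcal A_{\bar\mu}$ contains such a node $x$. Adding along the cycle shows that its length is negative. By the hypothesis, $\bar\mu$ must then be proper.

At termination, Eq. (5.1) gives $TJ_\nu=J_\nu$. Hence $J_\nu=T^NJ_\nu\le T_\mu^NJ_\nu=J_\mu$ for every proper $\mu$. **Q.E.D.**

Every cost computed is a sum of at most $N+1$ arc lengths, so the algorithm is strongly polynomial. The hypothesis of (b) is weaker than those of Props. 4.3 and 4.5 of [Ber16].

The iteration counts are sharp. Let $X=\{1,\ldots,N\}$, and let every node be able to stop at cost $0$. Let node 1 also be able to stop at cost $-N$, and let each $x>1$ be able to move to $x-1$ at cost $1$. Then $\hat J(N)=-1$. Starting from zero costs, both VI and PI need $N$ iterations to change the value at node $N$.

### 5.3. Complexity Lower Bounds

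Proposition 5.1 solves RSP whenever it has a solution, but does not tell us whether it has one. This cannot be remedied in polynomial time unless P = NP.

**Proposition 5.2:** For integer lengths, it is coNP-complete to decide whether an optimal policy exists, and it is NP-hard to compute $\hat J$ at a given node. Both statements hold for deterministic problems with only two negative arcs.

**Proof:** By Prop. 3.1, nonexistence is certified by two proper policies whose cost functions are distinct fixed points of $F$. This gives membership in coNP.

For hardness, consider a directed graph $D$ with four distinct nodes $s_1,t_1,s_2,t_2$. It is NP-complete to decide whether $D$ has node-disjoint paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$ [FHW80]. Give the arcs of $D$ length $0$, and add nodes $a,b,c,t$ together with the following arcs:

- $(v,c)$ for every node $v$ of $D$, and $(c,b)$, $(b,a)$, $(a,t)$, $(t_1,b)$, $(c,s_2)$, all of length $0$;
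- $(a,s_1)$ and $(b,c)$, of length $-2$;
- $(t_2,t)$, of length $3$.

The controls are the arcs. The policy $\mu_0$ that follows $v\to c\to b\to a\to t$ is proper and has zero cost. Any simple path to $t$ extends to a proper policy by using $\mu_0$ at the other nodes.

The only arc into $a$ is $(b,a)$. Hence a simple path that ends with $(a,t)$ uses neither negative arc, and has length $0$. A simple path that ends with $(t_2,t)$ is negative only if it uses both negative arcs. It then cannot use $(b,a)$, so it starts at $a$ and has the form
$$a\to s_1\to\cdots\to t_1\to b\to c\to s_2\to\cdots\to t_2\to t,$$
with the two omitted portions inside $D$. Such a path has length $-1$, and it exists exactly when $D$ has the two disjoint paths.

If it does not exist, then $\hat J=0$ and $\mu_0$ is optimal. If it exists, then $\hat J(a)=-1$. Every proper $\mu$ with $J_\mu(a)=-1$ then has $J_\mu(b)=1>\hat J(b)$, so no policy is optimal. **Q.E.D.**

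We next consider the $O(NM)$ cost of evaluating $F$. The orthogonal vectors problem asks, for two families $A,B$ of $n$ subsets of $\{1,\ldots,d\}$, whether some $a\in A$ and $b\in B$ are disjoint. The *orthogonal vectors hypothesis* states that for every $\epsilon>0$ there is a $C$ such that this cannot be decided in $O(n^{2-\epsilon})$ time when $d=\lceil C\log n\rceil$. It follows from the strong exponential time hypothesis [Wil05].

**Proposition 5.3:** Under the orthogonal vectors hypothesis, for no $\epsilon>0$ is there an $O\big((NM)^{1-\epsilon}\big)$ algorithm that evaluates $F$, or that finds an efficient policy.

**Proof:** Introduce a node for each $a\in A$, each $b\in B$, and each $i\in\{1,\ldots,d\}$, and one more node $z$. The controls are as follows.

- Node $a$ may stop, or may move to $z$ at cost $-1$. All other lengths are $0$.
- Node $z$ may move to any $b\in B$.
- Node $b$ has one control, with successor set $b\cup\{t\}$.
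- Node $i$ has one control, with successor set $\{a\in A\mid i\in a\}\cup\{t\}$.

A proper policy has cost $-1$ at the nodes $a$ that move to $z$, and cost $0$ elsewhere. A policy is proper exactly when all those $a$ are disjoint from the set $b$ chosen at $z$.

Thus, if there is no disjoint pair, all proper policies have zero cost and $F0=0$. If there is one, no efficient policy has zero cost, and $F0\ne0$ by Prop. 3.1. Since $N=2n+d+1$ and $M=O(nd)$, the result follows. **Q.E.D.**

## 6. STOCHASTIC TRANSITIONS

We finally consider the first of the extensions proposed for further research in [Ber16], Section 6. After $u$ is applied at $x$, an index $z$ is drawn from a finite set with probabilities $p_{xz}(u)$. The opponent then picks $y\in Y_z(x,u)$. Accordingly,
$$H(x,u,J)=\sum_z p_{xz}(u)\max_{y\in Y_z(x,u)}\big[g(x,u,y)+J(y)\big].$$
Policies remain stationary and nonrandomized. We now call $\mu$ proper if it reaches $t$ with probability 1, from every node and against every stationary choice of the opponent. We assume that such a policy exists.

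We use the following result from [BeT91]. Suppose that all stationary policies of a finite stochastic shortest path problem terminate with probability 1. Then its optimal cost function is the unique real solution of Bellman's equation, and VI converges to it from every real function.

Applied to the opponent's problem, this shows that for proper $\mu$ the worst-case expected cost $J_\mu$ satisfies $T_\mu J_\mu=J_\mu$, and that $T_\mu^kJ\to J_\mu$ for all $J\in R(X)$. We define $\hat J$ and optimality as before. The characterization of Section 4 carries over in the following form.

**Proposition 6.1:** In the stochastic model, (P1)–(P4) hold if and only if $T$ has a fixed point $V\in R(X)$ such that every policy $\mu$ with $T_\mu V=V$ is proper.

**Proof:** For necessity, take $V=\hat J$. For sufficiency, note that every $\mu$ with $T_\mu V=V$ has $J_\mu=V$, while every proper $\nu$ has $J_\nu=\lim_kT_\nu^kV\ge V$. Hence $V=\hat J$ and (P2) holds. Moreover, $\limsup_kT^kJ\le V$ for all $J\in R(X)$, since $T^kJ\le T_\mu^kJ$ for an optimal $\mu$.

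Define the minimizing controls and the gap $\gamma$ as in Section 4. Consider the problem of maximizing the expected number of stages, over the minimizing controls and the opponent's choices jointly. All its stationary policies terminate. Its optimal value $h$ therefore satisfies $1\le h\le L$ on $X$ for some $L$, and
$$\sum_zp_{xz}(u)\max_{y\in Y_z(x,u)}h(y)\le h(x)-1\qquad\text{for every minimizing }u.$$
Put $\epsilon=\gamma/L$, and let $0\le s\le\epsilon$. For minimizing $u$ we have $H(x,u,V-sh)\ge V(x)-sh(x)+s$. For all other $u$ we have $H(x,u,V-sh)\ge V(x)+\gamma-sL\ge V(x)$. Thus
$$T(V-sh)\ge V-sh+s\ge V-s(1-1/L)h. \tag{6.1}$$

Any $J\in R(X)$ is at least $V-\epsilon h-r$ for some scalar $r\ge0$. Also $T(W-r)\ge TW-r$ for all $W\in R(X)$ and $r\ge0$. By the first inequality in Eq. (6.1), each application of $T$ lets us reduce $r$ by $\epsilon$, until $T^kJ\ge V-\epsilon h$. The second inequality then gives $\liminf_kT^kJ\ge V$. This proves (P3), and hence (P1) and (P4). **Q.E.D.**

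By contrast, Prop. 5.1(a) has no stochastic counterpart unless P = NP, even when there is no opponent.

**Proposition 6.2:** In the stochastic model with rational data, finding an optimal policy is NP-hard. This remains true when every $Y_z(x,u)$ is a singleton and a unique optimal policy is guaranteed to exist.

**Proof:** Let $D$ be a directed graph on $\{1,\ldots,n\}$, with $n\ge3$. It is NP-complete to decide whether $D$ has a Hamiltonian cycle [Kar72]. Number the $m=n(n-1)$ ordered pairs of distinct nodes as $e_1,\ldots,e_m$. Assign the rewards
$$r(e_k)=2^m(2+\chi_k)+2^{k-1},$$
where $\chi_k=1$ if $e_k$ is an arc of $D$, and $\chi_k=0$ otherwise. Let $\Lambda$ be the sum of all rewards. At node $i$ we choose $j\ne i$, pay $-r(i,j)$, and move to $j$. The one exception is that a move to node 1 is diverted to $t$ with probability $1/(\Lambda+1)$.

A policy $\mu$ is proper exactly when its choices lead from every node to node 1. Let $R_\mu(i)\in(0,\Lambda]$ be the reward collected from $i$, up to and including the first move toward node 1. Then $C_\mu=R_\mu(1)$ is the reward of the cycle of $\mu$. After that first move, the expected number of traversals of this cycle is $\Lambda$, so
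$$J_\mu(i)=-R_\mu(i)-\Lambda C_\mu.$$

Among the simple cycles through node 1, consider one of greatest reward $C^*$. It is unique, because distinct sets of pairs have distinct rewards modulo $2^m$. It visits all nodes, because any two rewards together exceed any single reward, so that inserting a missing node would improve it. If $D$ has a Hamiltonian cycle, then this cycle lies in $D$, because $\sum_k2^{k-1}<2^m$.

The cycle determines a policy $\mu^*$. Every other proper $\mu$ has $C_\mu\le C^*-1$, and hence
$$J_\mu(i)\ge-\Lambda C^*>J_{\mu^*}(i),\qquad i=1,\ldots,n.$$
So $\mu^*$ is the unique optimal policy, and from it we can read off whether $D$ is Hamiltonian. **Q.E.D.**

## 7. CONCLUDING REMARKS AND FURTHER RESEARCH

We have shown that RSP needs no condition on its cycles. The restricted Bellman equation characterizes the efficient policies of every feasible problem, and it has a unique solution exactly when an optimal policy exists. Unless P = NP, our polynomial algorithms cannot be extended to decide whether such a policy exists, to compute $\hat J$ when it does not, or to handle stochastic transitions.

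The proofs in Sections 2 and 3, and the iteration bound of Prop. 5.1(a), use only two properties of $H(x,u,J)$. It is monotone in $J$, and it depends only on the values of $J$ on $Y(x,u)$. They therefore apply to other monotone ways of combining successor costs along an acyclic policy. In particular, they do not need the assumption of [Knu77] that the combined cost is at least as large as each successor cost.

We have not determined the exact complexity of finding an efficient policy. Proposition 5.3 indicates that the cost of a single evaluation of $F$ is essentially optimal. However, a factor of about $N$ separates that conditional lower bound from the $O(N^2M)$ running time of our algorithms. Whether the reachability computations of different iterations can share enough work to close this gap remains open.
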